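\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title[Harer--Zagier formulas with several faces]{Harer--Zagier formulas for maps with several faces on general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi expressed the number of vertex-colored one-face maps on general (orientable or not) surfaces in terms of planar maps. We extend his theorem to maps with several faces. For every $k$, we count the colored maps with $k$ roots in which each face contains a root. The proof is a degree-preserving correspondence with orientable maps carrying a spanning planar submap with at most $k$ components, and the case $k=1$ is Bernardi's theorem. We deduce an explicit formula for maps with exactly $k$ rooted faces when $k\le5$, and we prove that no formula of the same shape exists when $k\geq 6$.

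We then remove the colors. For every graph, we write the number of its $k$-rooted embeddings as a subtraction-free sum over forests. In particular, this counts its embeddings with one or two rooted faces on each surface.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{map} is a graph drawn on a closed surface in such a way that the faces are discs. In this paper surfaces are \emph{general}, that is, orientable or not, and maps need not be connected. A map is \emph{$q$-colored} if its vertices are colored, not necessarily properly, and the set of colors used is $[q]=\{1,\dots,q\}$.

Harer and Zagier~\cite{HZ} showed that there are $2^{q-1}\binom{n}{q-1}(2n-1)!!$ rooted $q$-colored one-face maps with $n$ edges on orientable surfaces. Starting from a combinatorial proof by Lass~\cite{Lass}, Bernardi~\cite{Be} found that on general surfaces the corresponding number is
\begin{equation}\label{eq:bernardi}
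\sum_{r\geq1}\frac{q!\,r!}{2^{r-1}}\,P_{q,r}\binom{2n}{2q+2r-4}(2n-2q-2r+3)!!,
\end{equation}
where $P_{q,r}$ counts rooted planar maps with $q$ vertices and $r$ faces. He derived~\eqref{eq:bernardi} from a correspondence with orientable maps having a marked connected spanning planar submap. This correspondence is limited to one face. It also needs the colors, and so it loses track of the surface and of the underlying graph. Our goal is to go beyond these two limitations.\medskip

In Sections~\ref{sec:defs} and~\ref{sec:planar} we allow several faces. Consider the $q$-colored maps with $n$ edges whose faces are oriented, and which have $k$ labelled roots placed in the corners so that every face contains at least one root. Let
$$A(x,y)=\sum_{q,r\geq1}r\,P_{q,r}\,x^qy^{r-1}.$$
We prove that for all $n$, $k$ and $q$ the number of these maps is
\begin{equation}\label{eq:intro}
k!\,q!\sum_{a=1}^k\sum_{w\geq0}\frac{w!}{2^w}\,\frac{[x^qy^w]A^a}{a!}\,
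\frac{(2n+k-1)!}{(2e+a-1)!\,(k-a)!\,2^{n-e}(n-e)!},\qquad e=q+w-a.
\end{equation}
Here and below, terms containing the factorial of a negative integer are zero. For $k=1$ this is~\eqref{eq:bernardi}. The index $a$ is the number of components of a planar submap. Our main result, Theorem~\ref{thm:main}, is more precise than~\eqref{eq:intro} in three ways. It controls the total degree of each color, it lets the orientation of a face change at the roots, and it weights each face according to the roots that it contains.

In Section~\ref{sec:faces} we use these weights to count maps with exactly $k$ faces, each of them rooted. For $k\le 5$ their number is
\begin{equation}\label{eq:faces}
k!\Big(T_{k,0}+\tfrac12T_{k-1,0}+\tfrac16T_{k-2,0}-\tfrac1{12}T_{k-3,0}-\tfrac{11}{30}T_{k-4,0}+\tfrac13T_{k-4,2}+\tfrac16T_{k-5,2}\Big),
\end{equation}
where the $T_{a,j}$ are positive sums over planar maps, given in~\eqref{eq:T}. The negative terms vanish for $k\le3$. It is natural to hope for such a formula for every $k$, but we show that this is false. For $k\geq6$, no linear combination of the $T_{a,j}$ is valid for all degree sequences.

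In Section~\ref{sec:graph} we remove the colors. Theorem~\ref{thm:graph} expresses the number of $k$-rooted maps with a given underlying graph as a sum over forests of that graph, with nonnegative weights attached to the vertices.\medskip

We now compare these results with earlier work. On orientable surfaces, formulas of Harer--Zagier type for two faces are due to Goulden and Slofstra~\cite{GS} and to Morozov and Shakirov~\cite{MS}. Chan~\cite{Chan} treated faces arranged in a tree-like pattern, and Fusy and Guitter~\cite{FG} related face-colored Eulerian maps to blossoming trees. On general surfaces, Morales and Vassilieva~\cite{MV} handled colored bipartite maps with one face. Maps with several faces can be reached by algebraic means: zonal polynomials~\cite{GJ}, Pfaffian formulas for the Gaussian Orthogonal Ensemble~\cite{BS}, and the recurrences of Bonzom, Chapuy and Do\l\k{e}ga~\cite{BCD}. To our knowledge, no formula or correspondence of the type~\eqref{eq:bernardi} was known for more than one face.

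Without colors, Chapuy, F\'eray and Fusy~\cite{CFF} gave a graph-preserving tree model for orientable one-face maps, and Bernardi and Chapuy~\cite{BC} counted non-orientable one-face maps with vertices of degree $1$ and $3$. Theorem~\ref{thm:graph} is an analogue of the enumerative content of~\cite{CFF} for general surfaces and several roots.

The strategy of Section~\ref{sec:planar}, namely the BEST theorem followed by the closure of a tree, is Bernardi's, and we use his closure theorem as it stands.

\section{Rooted maps and transitions}\label{sec:defs}
Graphs may have loops, multiple edges and \emph{legs}, a leg being a half-edge that is not part of an edge. A \emph{dart} is either a leg or one half of an edge. The \emph{degree} of a vertex is its number of darts, and it will always be positive. An \emph{orientable map} is a graph with a cyclic order of the darts around each vertex. In a graph with vertex set $[q]$, the edges and legs are unlabelled unless stated otherwise.

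Let $n\geq0$ and $k\geq1$. A \emph{$k$-rooted map} with $n$ edges consists of the following data.
\begin{itemize}
\item A sequence of $k$ directed paths, with $2n$ steps in total. The steps are called \emph{sides}. Each path has an initial end and a terminal end, even if its length is $0$.
\item A perfect matching of the $2k$ ends, whose pairs are called \emph{roots}. Identifying matched ends turns the paths into polygons, the \emph{faces}.
\item A pairing of the sides, and for each pair one of the two ways of gluing them.
\end{itemize}
The gluing produces a map on a general surface, in which a face with no side stands for a sphere with one vertex. We draw each root as a leg. Thus every face contains a root, and the roots cut the boundaries of the faces into $k$ labelled directed arcs. A $1$-rooted map is a rooted one-face map.

A root is \emph{straight} if it joins a terminal end to an initial end. Otherwise it is a \emph{source} (two initial ends) or a \emph{sink} (two terminal ends). Every face has as many sources as sinks, and we write $j(U)$ for the number of sinks of a $k$-rooted map $U$. The maps in~\eqref{eq:intro} are those with $j(U)=0$. The \emph{color graph} of a $q$-colored map is the graph with vertex set $[q]$ obtained by merging the vertices of each color. The \emph{degree of a color} is its degree in this graph, legs included.

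Let $s,t$ be indeterminates. A face with $m$ straight roots and $i$ sinks has weight $s^mt^i$ if $i>0$, and weight $s^m-(s-1)^m$ if $i=0$. We let $\wt(U)$ be the product of the weights of the faces, so that $\wt(U)=t^{j(U)}$ when $s=1$. Call a set $I$ of straight roots \emph{admissible} if every face has a root outside $I$. By the binomial theorem,
\begin{equation}\label{eq:wt}
\wt(U)=t^{j(U)}\sum_{I\text{ admissible}}(s-1)^{|I|}.
\end{equation}

We now encode these objects. Fix $n$ labelled edges, with labelled halves, and $k$ labelled legs. Give each dart two labelled \emph{flags}. Group the four flags of each edge into two \emph{sides}, each containing one flag of each half-edge. A \emph{configuration} consists of four things.
\begin{itemize}
\item A surjection from the darts to $[q]$, which defines a graph with vertex set $[q]$.
\item A \emph{direction}, which declares each flag to be an \emph{in-flag} or an \emph{out-flag}, so that each side has one of each. A dart is \emph{ingoing} if it has two in-flags, \emph{outgoing} if it has two out-flags, and \emph{neutral} otherwise.
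\item A set of neutral legs, called \emph{idle}.
\item A \emph{transition}, that is, a bijection at each vertex from its in-flags to its out-flags.
\end{itemize}
Each edge is either neutral, or oriented from an outgoing half to an ingoing half. The direction therefore defines a partial orientation of the edges and legs. A transition exists exactly when this orientation is \emph{balanced}, meaning that each vertex has as many ingoing as outgoing darts.

A configuration defines a walk on the flags. From an in-flag we apply the transition. From an out-flag of a half-edge we go to the other flag of its side. From the out-flag of an idle leg we go to the in-flag of that leg. At the out-flags of the other legs we stop. The configuration is \emph{proper} if this walk has no cycle. The transition is \emph{cyclic} if, at each vertex, it forms a single cycle together with the pairing of the two flags of each dart.

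\begin{lemma}\label{lem:config}
Let $G$ be a graph with vertex set $[q]$, $n$ edges and $k$ legs. The number of proper configurations with graph $G$, with $j$ outgoing legs and $i$ idle legs, is $n!\,4^n2^k$ times the number of pairs $(U,I)$ such that $U$ is a $q$-colored $k$-rooted map with color graph $G$, $j(U)=j$, and $I$ is admissible of size $i$.

The same holds if we require the transition to be cyclic and $U$ to have one vertex of each color.
\end{lemma}

\begin{proof}
Take a pair $(U,I)$. Label its edges, half-edges, roots and flags. This can be done in $n!\,4^n\,k!\,2^k$ distinct ways, since $U$ has no symmetry. The paths give a direction in which straight roots, sources and sinks are the neutral, ingoing and outgoing legs. Each vertex of a path joins an in-flag to an out-flag of the same color, and this gives a transition. Declare the roots in $I$ idle. A cycle of the walk would be a face with no root outside $I$, so the configuration is proper.

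Conversely, take a proper configuration. The transition and the sides arrange the flags into $k$ paths, which go from in-flags of legs to out-flags of legs. The legs match their ends, and the edges glue their sides. Numbering the paths in one of $k!$ ways gives back a labelled pair $(U,I)$. The vertices of $U$ are the cycles formed by the transition and the darts. Each of them lies within one color, and there is one per color exactly when the transition is cyclic.
\end{proof}

\section{Planar submaps}\label{sec:planar}
A \emph{forested map} is an orientable map with a balanced partial orientation of its edges and legs, and with one marked dart at each vertex, called its \emph{exit}. Exits must be neutral or outgoing, and following the exits from any vertex must lead to a leg. The exits thus form a spanning forest in which each tree has one exit leg. An edge or a leg is \emph{free} if it contains no exit.

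\begin{lemma}\label{lem:forest}
For every graph $G$ with vertex set $[q]$, $n$ edges and $k$ legs,
$$\sum_{U}\wt(U)=k!\sum_M 2^{-\nu(M)}\,s^{\ell(M)}\,t^{j(M)}.$$
Here $U$ ranges over the $q$-colored $k$-rooted maps with color graph $G$, and $M$ over the forested maps with graph $G$. Moreover $\nu$ counts the free oriented edges and legs, $\ell$ the free neutral legs, and $j$ the outgoing legs.
\end{lemma}

\begin{proof}
Fix a labelling of $G$, a balanced direction and the idle legs. Form a digraph on $\{0\}\cup[q]$ as follows. Each side gives an arc and each idle leg gives a loop. For the other legs, each in-flag gives an arc from $0$ and each out-flag gives an arc to $0$. A vertex $i\in[q]$ has in-degree and out-degree equal to its degree $d_i$ in $G$.

Order the arcs leaving $0$. By concatenating walks, we identify the proper transitions with the Eulerian tours from $0$ that use these arcs in this order. The BEST theorem~\cite[Theorem~5.6.2]{St} puts these tours in bijection with pairs consisting of a spanning tree directed toward $0$ and, for each $i\in[q]$, an ordering of the remaining $d_i-1$ arcs leaving $i$. Hence the number of proper transitions is $\prod_i(d_i-1)!$ times the number of such trees. Both numbers are zero if the digraph is disconnected.

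The product $\prod_i(d_i-1)!$ is the number of orientable maps on the labelled graph. A tree is a choice of exits, none of them idle, together with one of the two flags of each outgoing exit. Summing $(s-1)^{|I|}$ over the sets $I$ of free neutral legs gives $s^\ell$. Each partial orientation comes from $2^{n_0+k_0}$ directions, where $n_0$ and $k_0$ count its neutral edges and neutral legs. Finally, a forested map with vertex set $[q]$ has no symmetry, so it has $n!\,2^nk!$ labellings. By~\eqref{eq:wt} and Lemma~\ref{lem:config}, a forested map with $o$ outgoing exits contributes
$$\frac{n!\,2^nk!}{n!\,4^n2^k}\,2^{n_0+k_0+o}s^\ell t^j=k!\,2^{-\nu}s^\ell t^j.\qedhere$$
\end{proof}

We next recall the closure of~\cite{Be}, which extends a construction of Schaeffer~\cite{Sch}. A \emph{plane map} is a connected planar map with a distinguished \emph{outer} face. It is \emph{rooted} if the darts at one vertex are linearly ordered, compatibly with their cyclic order. The first of them is the \emph{root dart}. We allow the map reduced to one vertex. In the \emph{dual-distance orientation}, an edge is oriented when its two faces are at different distances from the outer face in the dual map, and it then has the farther face on its left.

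A \emph{near-Eulerian tree} is a rooted plane tree with some edges oriented toward the root vertex, and with ingoing and outgoing legs called \emph{buds}, such that every vertex is balanced. Its \emph{closure} is obtained by joining the outgoing buds to the ingoing buds by non-crossing edges that turn counterclockwise around the tree.

\begin{theorem}[{Bernardi~\cite[Sections 4 and 5]{Be}}]\label{thm:closure}
The closure is a bijection from near-Eulerian trees with $w$ outgoing buds to rooted plane maps with $w$ inner faces. It carries the orientation of the tree to the dual-distance orientation.
\end{theorem}

The series $A(x,y)$ counts rooted plane maps by vertices and inner faces. Let $B(x,y)$ count those whose root dart is outgoing in the dual-distance orientation. Then
\begin{equation}\label{eq:B}
B=\tfrac12\,(A-x-A^2).
\end{equation}
Indeed, the term $x$ accounts for the map with no edge. Reversing the root edge exchanges outgoing and ingoing root darts. By Theorem~\ref{thm:closure}, a neutral root dart lies on an edge of the tree, and deleting that edge leaves an arbitrary ordered pair of near-Eulerian trees.

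A \emph{planar-rooted map} is an orientable map with a marked spanning submap, subject to the following conditions. Each component of the submap is planar for the inherited cyclic orders, and has a distinguished outer face. Each component also has an \emph{anchor}. This is either a leg attached to the component, or a half-edge of the component that is outgoing in its dual-distance orientation. The map has \emph{type} $(a,b,w)$ if $a$ anchors are legs, $b$ anchors are half-edges, and the components have $w$ inner faces in total. For $0\le b\le j\le w$ we put
$$c_j(b,w)=2^{\,b-j-w}\binom wj\binom{w-b}{j-b}(w-j)!,$$
and we put $c_j(b,w)=0$ otherwise.

\begin{theorem}\label{thm:main}
Let $n\geq0$ and $k,q\geq1$, and let $\dd=(d_1,\dots,d_q)$ be positive integers with sum $2n+k$. Define $T_{a,j}$ as the sum of $c_j(b,w)$ over the planar-rooted maps of type $(a,b,w)$, with $b$ and $w$ arbitrary, that have vertex set $[q]$, degrees $\dd$, $n+j$ edges and $k-2j$ legs. Then
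\begin{equation}\label{eq:main}
\sum_U\wt(U)=k!\sum_{a,j\geq0}T_{a,j}\,s^{k-a-2j}\,t^j,
\end{equation}
where $U$ ranges over the $q$-colored $k$-rooted maps with $n$ edges in which color $i$ has degree $d_i$ for all $i$.
\end{theorem}

\begin{proof}
We start from Lemma~\ref{lem:forest}. Let $M$ be a forested map with $j$ outgoing legs. It also has $j$ ingoing legs, since it is balanced. Cut each free oriented edge into two buds, and regard the oriented legs as buds too. If we ignore the neutral legs and the free neutral edges, each tree of the forest is a near-Eulerian tree, rooted at the vertex of its exit leg. When this leg is neutral, it marks where the linear order starts. When it is outgoing, we take it as the root dart.

Close each tree, keep the ignored edges and legs in place, and use the exit legs as anchors. We obtain a planar-rooted map $M'$ with $n+j$ edges, $k-2j$ legs and the same degrees as $M$.

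Conversely, let $M'$ be such a map, of type $(a,b,w)$. By Theorem~\ref{thm:closure}, each component of its submap is the closure of a unique near-Eulerian tree rooted at the anchor. The oriented tree edges at a root vertex are all ingoing, so an anchor that is a half-edge becomes an outgoing bud. Altogether there are $w$ ingoing buds and $w$ outgoing buds, and $b$ of the latter are anchors.

To recover $M$, we choose the $j$ ingoing buds that are legs, then the $j-b$ outgoing buds other than anchors that are legs, and finally a bijection between the remaining buds. Every choice gives a forested map. Hence $M'$ has $\binom wj\binom{w-b}{j-b}(w-j)!$ preimages. Each of them has $\nu=(w-j)+(2j-b)$ and $\ell=k-2j-a$, and~\eqref{eq:main} follows.
\end{proof}

When $j=0$ the construction moves no leg, so it also preserves the number of roots of each color. When $k=1$, only the types $(1,0,w)$ occur. A planar submap with $r=w+1$ faces then has $r$ choices of outer face, hence total weight $r\,c_0(0,r-1)=r!/2^{r-1}$. This is the weight in Bernardi's correspondence.

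\begin{cor}\label{cor:count}
If the degrees are not prescribed, then~\eqref{eq:main} holds with
\begin{equation}\label{eq:T}
T_{a,j}=q!\sum_{b,w}c_j(b,w)\,\frac{[x^qy^w]A^aB^b}{a!\,b!}\,
\frac{(2n+k-1)!}{(2e+a-1)!\,(k-a-2j)!\,2^{m}\,m!},
\end{equation}
where $e=q+w-a-b$ and $m=n+j-e$. In particular, formula~\eqref{eq:intro} holds.
\end{cor}

\begin{proof}
There are $q!\,[x^qy^w]A^aB^b/(a!\,b!)$ choices for the submap with its anchors and vertex labels. By Euler's formula it has $e$ edges. Counting the anchor legs, it therefore has $2e+a$ corners. The other $h=2n+k-2e-a$ darts can be distributed among these corners in $\binom{2n+k-1}{h}$ ways. They can then be grouped into $k-a-2j$ legs and $m$ edges in $h!/\big((k-a-2j)!\,2^mm!\big)$ ways. This proves~\eqref{eq:T}. Taking $s=1$ and $t=0$ gives~\eqref{eq:intro}.
\end{proof}

\section{Maps with a given number of faces}\label{sec:faces}
Fix $n$, $k$ and $\dd$. The \emph{type} of a matching of the $2k$ ends is the partition $\mu$ of $k$ that lists the numbers of roots in the faces. Permuting and reversing the paths preserves the color graph, and acts transitively on the matchings of each type. Hence the number $V_\mu$ of colored $k$-rooted maps with degrees $\dd$ and a given matching depends only on the type $\mu$. In particular, $V_{1^k}$ counts the colored maps with exactly $k$ faces, these faces being labelled and rooted. Put
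$$\pi_m=\tfrac12\big((s+\sqrt t)^m+(s-\sqrt t)^m\big)-(s-1)^m,\qquad \pi_\mu=\prod_i\pi_{\mu_i}.$$

\begin{lemma}\label{lem:pi}
There are positive constants $\gamma_\mu$, with $\gamma_{1^k}=1$, such that
$$\sum_{\mu\vdash k}\gamma_\mu V_\mu\,\pi_\mu=k!\sum_{a,j}T_{a,j}\,s^{k-a-2j}t^j.$$
\end{lemma}

\begin{proof}
The weight of a map depends only on its matching, and we may replace it by its average over the $2^k$ ways of reversing paths. For a face with $m$ roots, the sum of the weights over the $2^m$ directions of its arcs is
$$\operatorname{tr}\begin{pmatrix}s&\sqrt t\\ \sqrt t&s\end{pmatrix}^{m}-2(s-1)^m=2\pi_m.$$
So we can take $\gamma_\mu$ to be $2^{\ell(\mu)-k}$ times the number of matchings of type $\mu$, where $\ell(\mu)$ is the number of parts. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{theorem}\label{thm:faces}
\begin{enumerate}
\item For $k\le5$, the number $V_{1^k}$ is given by~\eqref{eq:faces}, where $T_{a,j}=0$ for $a<0$. This holds for every degree sequence, and hence also with the values~\eqref{eq:T} when the degrees are not prescribed.
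\item For $k\geq6$ and any $n\geq0$, there are no constants $\lambda_{a,j}$ such that $V_{1^k}=\sum\lambda_{a,j}T_{a,j}$ for all $q$ and $\dd$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\pi_1=1$ and
\begin{align*}
\pi_2&=2s-1+t,\\
\pi_3&=3s^2-3s+1+3st,\\
\pi_4&=4s^3-6s^2+4s-1+6s^2t+t^2,\\
\pi_5&=5s^4-10s^3+10s^2-5s+1+10s^3t+5st^2,\\
\pi_2^2&=4s^2-4s+1+(4s-2)t+t^2,\\
\pi_2\pi_3&=6s^3-9s^2+5s-1+(9s^2-6s+1)t+3st^2.
\end{align*}
Let $\Lambda$ be the linear form on polynomials in $s,t$ given by
$$1\mapsto1,\quad s\mapsto\tfrac12,\quad s^2\mapsto\tfrac16,\quad s^3\mapsto-\tfrac1{12},\quad s^4\mapsto-\tfrac{11}{30},\quad t^2\mapsto\tfrac13,\quad st^2\mapsto\tfrac16,$$
and vanishing on all other monomials. It vanishes on the six polynomials displayed above. For $k\le5$ these include all the $\pi_\mu$ with $\mu\neq1^k$. Applying $\Lambda$ to Lemma~\ref{lem:pi} gives~\eqref{eq:faces}.

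(2) We first show that the $V_\mu$ are linearly independent as functions of $\dd$. Let $\Phi_\mu=\sum_Up_{\deg U}$. Here $U$ ranges over the uncolored maps with a given matching of type $\mu$, and $p_{\deg U}$ is the power sum symmetric function indexed by the vertex degrees of $U$, legs included. Then $V_\mu$ is the coefficient of $x_1^{d_1}\cdots x_q^{d_q}$ in $\Phi_\mu$.

Suppose that there is a nontrivial linear relation between the $\Phi_\mu$. Among the partitions occurring in it, choose $\mu$ with $\ell=\ell(\mu)$ maximal, and then with $\mu_1$ maximal. The partition $(\mu_1+n,\mu_2,\dots,\mu_\ell,1^n)$ is the degree sequence of a map of type $\mu$, made of a star and isolated vertices. Consider any map with this degree sequence whose type $\mu'$ occurs in the relation. It has $n+\ell$ vertices and at most $\ell$ faces, so by Euler's formula it is a union of $\ell$ plane trees. Its vertex of degree $\mu_1+n$ carries at most $n$ half-edges and at most $\mu_1'\le\mu_1$ roots, so both bounds are attained. The map is thus a star together with isolated vertices, and $\mu'=\mu$. Since the power sums are independent, this contradicts the relation.

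By Lemma~\ref{lem:pi} and this independence, constants $\lambda_{a,j}$ as in the statement would give a linear form that is nonzero on $\pi_{1^k}=1$ and zero on every other $\pi_\mu$ with $\mu\vdash k$. For $k\geq6$ this is ruled out by the identity
\begin{equation}\label{eq:relation}
4+15\pi_2^2+15\pi_2^3-20\pi_3-30\pi_2\pi_3+10\pi_3^2+15\pi_4-15\pi_2\pi_4+6\pi_5=0.
\end{equation}
To check~\eqref{eq:relation}, use $\partial_s\pi_m=m\pi_{m-1}$ to see that its left side does not depend on $s$. We may therefore assume that $t=1-2s$. Then $\pi_2=0$, $\pi_3=1-3s^2$, $\pi_4=4s^2-8s^3$ and $\pi_5=1-10s^2+20s^3-15s^4$, and the left side vanishes.
\end{proof}

For example, when $n=1$ and $k=2$, formulas~\eqref{eq:faces} and~\eqref{eq:T} give $6,16,12$ for $q=1,2,3$. This agrees with the direct count $2N^3+2N^2+2N=6\binom N1+16\binom N2+12\binom N3$ of maps colored with some of $N$ colors. When $n=0$, $k=5$ and $q=2$, the nonzero terms in~\eqref{eq:faces} are $T_{2,0}=4$, $T_{1,2}=5/4$ and $T_{0,2}=1$, and we get $30=2^5-2$.

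The count with $N$ available colors gives weight $N$ to each vertex, so it is multiplicative over components. The exponential formula therefore yields the number of connected maps with $n$ edges, $v$ vertices and $k\le5$ rooted faces.

\section{Removing the colors}\label{sec:graph}
We now count maps with a prescribed underlying graph. The forests have to be generalized, by allowing a vertex to have two exits.

A \emph{split-forested map} is an orientable map with a balanced partial orientation, in which each vertex has one of three kinds of marking:
\begin{itemize}
\item[(N)] one neutral exit;
\item[(O)] one outgoing exit;
\item[(NO)] one neutral exit and one outgoing exit.
\end{itemize}
No edge may contain two exits. A walker arriving at a vertex of kind (N) or (O) leaves by its exit. At a vertex of kind (NO), the walker takes the outgoing exit if it arrived by a neutral edge, and the neutral exit if it arrived by an oriented edge. We require that a walker starting along any exit eventually reaches a leg. As before, an edge or a leg is \emph{free} if it contains no exit.

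To a vertex $v$ with $\kappa$ outgoing darts we attach the polynomial
$$\omega_v(x)=\frac{2^\kappa}{\binom{2\kappa}{\kappa}}\times
\begin{cases}
x^{2\kappa}&\text{for kind (N)},\\[1mm]
\frac{2\kappa-1}{\kappa}\,x^{2\kappa-2}&\text{for kind (O)},\\[1mm]
\frac1\kappa\,x^{2\kappa-1}(1-x)&\text{for kind (NO)}.
\end{cases}$$

\begin{theorem}\label{thm:graph}
Let $G$ be a graph with vertex set $[q]$, $n$ edges and $k\geq1$ legs. The sum of $\wt(U)$ over the $k$-rooted maps with vertex set $[q]$ and underlying graph $G$ equals
\begin{equation}\label{eq:graph}
k!\sum_M\Big(\frac t2\Big)^{j(M)}\int_{[0,1]^q}\ \prod_{v}\omega_v(x_v)\prod_{\text{\rm edges }uv}(x_u+x_v-1)\prod_{\text{\rm legs at }v}(x_v+s-1)\ dx_1\cdots dx_q .
\end{equation}
The sum is over the split-forested maps with graph $G$, and the last two products are over the free neutral edges and the free neutral legs.

Moreover, each term of the sum is a polynomial in $s-\frac12$ and $t$ with nonnegative coefficients.
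\end{theorem}

\begin{proof}
We use the second part of Lemma~\ref{lem:config}. Fix a labelling of $G$, a balanced direction and the idle legs.

\emph{Step 1: cyclic transitions.} Consider a vertex of degree $d$ with $\kappa$ outgoing darts. If $\kappa=0$, it has $(d-1)!$ cyclic transitions. If $\kappa\geq1$, the ingoing and outgoing darts must alternate around the cycle. Taking the flags into account, they can be arranged in $\frac124^\kappa\kappa!\,(\kappa-1)!$ ways. This creates $2\kappa$ corners, each directed from an in-flag to an out-flag. The neutral darts are then inserted one by one into corners, in $2\kappa(2\kappa+1)\cdots(d-1)$ ways. In both cases the number of cyclic transitions is
\begin{equation}\label{eq:cyclic}
(d-1)!\ 4^\kappa\Big/\tbinom{2\kappa}{\kappa}.
\end{equation}
Choose them uniformly and independently at all vertices. We compute the probability that the configuration is proper.

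Let $\sigma$ be the $0/1$ matrix of a function from in-flags to out-flags, and let $\iota$ be that of a partial function from out-flags to in-flags. Then $\det(1-\sigma\iota)$ is $1$ if their composition has no cycle, and $0$ otherwise. By the Cauchy--Binet formula,
$$\det(1-\sigma\iota)=\sum_{|X|=|Y|}(-1)^{|X|}\det\sigma_{X,Y}\,\det\iota_{Y,X}.$$
In our case $\sigma$ has one block for each vertex, and $\iota$ has one block for each edge and each leg. The determinant is linear in the family of minors of any one block, including the empty minor. We may therefore replace a block by any signed average of matrices with the same average minors.

\emph{Step 2: neutral edges.} Consider a neutral edge $\{h,h'\}$. Its block is the left side of
$$\begin{pmatrix}0&1\\1&0\end{pmatrix}=\begin{pmatrix}0&1\\0&1\end{pmatrix}+\begin{pmatrix}1&0\\1&0\end{pmatrix}-\begin{pmatrix}1&0\\0&1\end{pmatrix},$$
and this identity holds for the minors of sizes $0$, $1$ and $2$. So we may sum over three states of the edge. In the first state, both out-flags lead to the in-flag of $h'$, and we call $h$ a \emph{parent} and $h'$ a \emph{child}. The second state is symmetric. In the third state, which has sign $-1$, both darts are \emph{erased}. We also call the idle legs erased, and the other neutral legs parents.

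The out-flag of a child or of an erased dart leads to its own in-flag, so the walk simply skips these darts as it turns around a vertex. If some vertex has no parent and no outgoing dart, the walk has a cycle there and the term is zero. Otherwise, skipping gives a function $\sigma_v$ at each vertex $v$. It maps the in-flags of the children and of the ingoing darts to the out-flags of the parents and of the outgoing darts. The walk has a cycle if and only if the reduced walk defined by the $\sigma_v$ has one. We apply the determinant formula to the reduced walk.

\emph{Step 3: vertices.} Let $v$ have $p$ parents and $\kappa$ outgoing darts. The rows of $\sigma_v$ fall into two classes, children and ingoing flags. Its columns also fall into two classes, parents and outgoing flags. The law of $\sigma_v$ is invariant under permuting the darts of one class, and under swapping the two flags of an oriented dart.

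A minor with two rows of the same class has expectation $0$, because one of these symmetries exchanges two of its rows and fixes the others. For ingoing flags, swap two rows that belong to the same dart if there are any, and otherwise exchange two darts. The same holds for columns.

Suppose that $\kappa\geq1$. Let $\alpha$ be the probability that a given child is mapped to an outgoing flag, and let $\beta$ be the same probability for a given ingoing flag. By symmetry, $\alpha$ and $\beta$ determine the expected minors of size $1$. They also determine the remaining minors of size $2$, which have one row and one column in each class and have expectation $\pm(\alpha-\beta)/(2\kappa p)$.

In the insertion procedure of Step 1, insert the parents first. There are then $2\kappa+p$ corners, and $2\kappa$ of them end at an outgoing flag. A given child falls into a uniform corner. A given ingoing flag is mapped to an outgoing flag when its corner has received no parent. Hence
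$$\alpha=\frac{2\kappa}{2\kappa+p},\qquad
\beta=\prod_{i=0}^{p-1}\frac{2\kappa-1+i}{2\kappa+i}=\frac{2\kappa-1}{2\kappa+p-1}\le\alpha .$$
The following random function has the same symmetries and the same $\alpha$ and $\beta$, so it may replace $\sigma_v$.
\begin{itemize}
\item[(N)] With probability $1-\alpha$, all rows go to one uniform parent.
\item[(O)] With probability $\beta$, all rows go to one uniform outgoing flag.
\item[(NO)] With probability $\alpha-\beta$, the children go to one uniform outgoing flag, and the ingoing flags go to one uniform parent.
\end{itemize}
If $\kappa=0$, the same argument applies with case (N) alone.

Call the chosen darts exits, and let $l$ be the number of parents at $v$ that are not exits. In the three cases, a given choice of exits has probability
\begin{gather*}
\frac1{2\kappa+l+1}=\int_0^1x^{2\kappa}x^l\,dx,\qquad
\frac{2\kappa-1}{\kappa(2\kappa+l-1)}=\frac{2\kappa-1}{\kappa}\int_0^1x^{2\kappa-2}x^l\,dx,\\
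\frac1{\kappa(2\kappa+l)(2\kappa+l+1)}=\frac1\kappa\int_0^1x^{2\kappa-1}(1-x)\,x^l\,dx .
\end{gather*}
An edge has at most one parent, so no edge contains two exits. The new walk has no cycle exactly when the exits satisfy the condition defining split-forested maps.

\emph{Step 4: summation.} Fix the exits. Each parent at $v$ that is not an exit contributes a factor $x_v$ under the integral. The three states of a free neutral edge $uv$ thus contribute $x_u+x_v-1$. A free neutral leg at $v$ contributes $x_v$ if it is not idle, and $s-1$ if it is idle, by~\eqref{eq:wt}.

It remains to collect the constants, as in Lemma~\ref{lem:forest}. The factors $(d-1)!$ in~\eqref{eq:cyclic} count the orientable maps on the labelled graph. If there are $n_1$ oriented edges and $j$ outgoing legs, the directions and labellings contribute $k!\,2^{-n_1-2j}$. Since $\sum_v\kappa_v=n_1+j$, this equals $k!\,2^{-j}\prod_v2^{-\kappa_v}$. Combining it with the factors $4^\kappa/\binom{2\kappa}{\kappa}$ of~\eqref{eq:cyclic} proves~\eqref{eq:graph}.

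For the last statement, put $y_v=x_v-\frac12$. The edge factors become $y_u+y_v$ and the leg factors become $y_v+(s-\frac12)$. After expansion, each integral is a sum of products of powers of $s-\frac12$ and of numbers $\int_0^1(x-\frac12)^l\,\omega_v(x)\,dx$. These numbers are clearly nonnegative for even $l$. They are nonnegative for odd $l$ because $\omega_v(x)\geq\omega_v(1-x)$ on $[\frac12,1]$.
\end{proof}

\begin{cor}
Formula~\eqref{eq:graph} is a subtraction-free count of the following maps with vertex set $[q]$ and graph $G$:
\begin{itemize}
\item for $s=1$ and any $k$, the $k$-rooted maps, with $t$ marking the sinks;
\item for $k=2$, $s=\frac12$ and $t=0$, the maps with exactly two faces, labelled and rooted.
\end{itemize}
\end{cor}

\begin{proof}
For $s=1$ the weight is $t^{j(U)}$. For $k=2$, $s=\frac12$ and $t=0$, a face with two roots has weight $0$ and a face with one root has weight $1$.
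\end{proof}

Suppose that $G$ is connected. With one or two faces, the Euler characteristic of the surface is then determined by $G$. The proof treats each partial orientation separately. For one face, the surface is orientable exactly when no edge is oriented. For two faces, the orientable maps are those in which no edge is oriented, possibly after reversing the second face, and these two cases are disjoint and equinumerous. So in both cases we obtain the count on each surface.

When no edge or leg is oriented, $\omega_v=1$, and $\int_0^1(x-\frac12)^l\,dx$ is $2^{-l}/(l+1)$ for even $l$ and $0$ for odd $l$. This is the parity condition familiar from the odd cycles of~\cite{CFF}.

\section{Additional remarks}
The terms with $j=w=0$ in~\eqref{eq:T} count the maps in which every edge is traversed once in each direction. In this case $A$ reduces to the Catalan series, and the contribution to $T_{a,0}$ is
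$$\frac{(2n+k-1)!}{(a-1)!\,(k-a)!\,(q-a)!\,2^{n-q+a}\,(n-q+a)!}.$$
For $k=1$ this is the formula of Harer and Zagier.

The threshold in Theorem~\ref{thm:faces} has an algebraic explanation, which we did not use. The polynomials $2\pi_m$ are specializations of the deformed power sums studied by Sergeev and Veselov~\cite{SV}. These annihilate the zonal polynomials whose diagram contains $(2,2,2)$, and~\eqref{eq:relation} is the first such relation.

Our results stop short of a complete enumeration of maps with several faces. They hold for any number of roots, but they prescribe the exact number of faces only up to five, and they do not prescribe the degrees of the individual faces. Theorem~\ref{thm:faces}(2) excludes only linear formulas whose coefficients are independent of the colors. It leaves open formulas that are nonlinear, or whose coefficients depend on $q$. Finally, Theorem~\ref{thm:graph} is an identity between weighted sums, and we do not know a direct bijection that explains it.

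\end{document}
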